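# Tautological classes of the mapping class group extend to symplectic diffeomorphisms and homeomorphisms of moduli spaces of flat connections

Claude

*Autonomous unpublished manuscript*

A group which acts on a manifold receives cohomology classes from the transformation group of that manifold, and one may ask how much of its cohomology arises in this way. For the mapping class group $Map_g$ acting on a moduli space of flat connections, the question goes back to Reznikov [Re]. For a closed symplectic manifold $M$ he defined continuous classes $\delta_k\in H^{2k}(Sympl(M),\mathbb R)$, $k=1,3,5,\dots$. When $M$ is the moduli space of stable bundles of rank two and odd determinant, he showed by a positivity argument that $\delta_1$ restricts non-trivially to $Map_g$ ([Re], Theorem 3.6). Here one needs $g\ge3$, because $Map_2$ is rationally acyclic. Also, the group which acts is a finite extension of $Map_g$, with the same rational cohomology.

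The class $\delta_1$ has since been related to a fibre integral and a quasimorphism by Shelukhin [Sh], and its non-triviality is studied further in [KKMMM]. The action in rank two is faithful up to symplectic isotopy, by Smith [Sm] in genus two and by Daemi and Scaduto [DS] in general. Faithfulness does not tell us which cohomology classes extend.

Among the Mumford–Morita–Miller classes $\kappa_k\in H^{2k}(Map_g,\mathbb Q)$, those of odd index extend for a simple reason. They come from $Sp(2g,\mathbb Z)$, and the symplectic representation is visible on the third cohomology of the moduli space. The classes of even index do not come from $Sp(2g,\mathbb Z)$ when $g$ is large.

We show that the whole tautological ring, that is, the ring generated by all the $\kappa_k$, extends. This holds in every rank and genus, and for a much larger group than $Sympl$.

**Theorem (4.4).** *Let $\mathcal M$ be the moduli space of stable bundles of rank $r\ge2$ and fixed determinant of degree prime to $r$ on a curve of genus $g\geq 2$. Let $\mathcal E$ be the group of homotopy classes of self-equivalences of $\mathcal M$ which fix the symplectic class. Then the image of*
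$$H^*(\mathcal E,\mathbb Q)\to H^*(Map_g,\mathbb Q)$$
*contains the tautological ring. In particular, $H^i_{cont}(Sympl(\mathcal M),\mathbb R)\to H^i(Map_g,\mathbb R)$ is onto for $i\le(2g-2)/3$, and is non-zero for every even $i\le 2g-4$.*

For homeomorphisms, neither the group $SU(r)$ nor the smoothness of the moduli space is needed.

**Theorem (5.1).** *Let $G$ be any compact connected simple Lie group, let $g\ge6$, and let $\mathcal M$ be any component of $Hom(\pi_1\Sigma_g,G)/G$. Then every tautological class of $Map_g$ extends to the group of isotopy classes of homeomorphisms of $\mathcal M$ which act trivially on $H^2(\mathcal M,\mathbb Q)\cong\mathbb Q$.*

We also compute the restrictions of all of Reznikov's classes. They generate exactly the subring of the $\kappa_k$ with $k$ odd, so a different construction is needed for the theorems above.

**Theorem (2.2).** *Let $\mathcal M$ be as in Theorem 4.4, of dimension $2n$, and let $V=\int_{\mathcal M}\omega^n$. If $\delta_k$ is normalized by the Chern character, its restriction to $Map_g$ is*
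$$-(r^2-1)\,V\,\frac{B_{k+1}}{(k+1)!}\,\kappa_k ,$$
*where $B_j$ are the Bernoulli numbers. For odd $k$ this is non-zero if and only if $k\le g-2$.*

The case $r=2$, $k=1$ gives Reznikov's theorem.

To prove the first two theorems we extend the Johnson homomorphism to the larger group, and then apply a theorem of Morita and Kawazumi [KM]. The extension is modelled on the description of the Johnson homomorphism by triple cup products, due to Sullivan and Johnson [Jo]. The main work is to show that it does not vanish. For this we compute intersection numbers on $\mathcal M$ in families, by applying Bott's vanishing argument [Bo] to flat connections with small holonomy around marked points. For a fixed surface, such connections were used to obtain Witten's formulas [Wi], for instance by Liu [Li]. The Chern–Weil computation near the marked points is of the kind made in [KrM], and the resulting formula is a classical counterpart of the Chern character formula for Verlinde bundles [MOPPZ].

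Our method reaches every class inflated from the quotient of $Map_g$ by the Johnson kernel. We do not prove surjectivity in the unstable degrees.

## 1. Moduli spaces in families

**1.1 The spaces.** Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. Let $G$ be a compact connected simple Lie group with trivial centre, and let $Q\to\Sigma$ be a principal $G$-bundle. Its gauge group $\mathcal G$ has $\pi_0\mathcal G=H^1(\Sigma,\pi_1G)$. For a subgroup $C\subset\pi_1G$, let $\mathcal G_C$ be the union of the components lying in $H^1(\Sigma,C)$. Put
$$\mathcal M=\mathcal A_{flat}(Q)/\mathcal G_C,\qquad h=\tfrac12\dim G,\qquad n=h(2g-2).$$
Then $\dim\mathcal M=2n$. Every component of the character variety of a compact connected simple group is of this form, with $C$ the fundamental group of that group.

Until section 5 we take $G=PU(r)$, $Q$ of degree prime to $r$, and $C=0$. Then $\mathcal G_0$ acts freely and $(\mathcal M,\omega)$ is a closed simply connected symplectic manifold. A complex structure on $\Sigma$ identifies it with the projective manifold of stable bundles with fixed determinant [NS], [AB].

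**1.2 The action.** Let $Aut(Q)$ consist of the automorphisms of $Q$ covering orientation-preserving diffeomorphisms of $\Sigma$. By [EE], the components of $Aut(Q)/\mathcal G_0$ are contractible, and its group of components $\hat\Gamma$ is an extension of $Map_g$ by the finite group $H^1(\Sigma,\pi_1G)$. The identity component acts trivially on $\mathcal M$, so we get an action $\rho$ of $\hat\Gamma$. We identify the rational cohomology of $\hat\Gamma$ with that of $Map_g$.

The group $Aut(Q)/\mathcal G_0$ also acts on $\Sigma$ and on the universal $G$-bundle over $\Sigma\times\mathcal M$. A map $B\to B\hat\Gamma$ therefore gives a surface bundle, a flat bundle with fibre $\mathcal M$, and a $G$-bundle:
$$\pi:S\to B,\qquad \Pi:E\to B,\qquad P\to S\times_BE .$$
We keep the letters $\pi,\Pi$ after base change. Let $e$ be the vertical Euler class of $S$, so that $\kappa_k=\pi_*(-e)^{k+1}$.

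**1.3 Classes on $E$.** For an invariant polynomial $f$ on $\mathfrak g$, let $f(P)$ be the class of $f(F)$, where $F$ is the curvature of a connection on $P$. Put $q(\xi)=\frac12|\xi|^2$, with the invariant scalar product scaled so that $c=q(P)$ is a rational class. Define
$$\alpha=\pi_*c\in H^2(E),\qquad \psi(\theta)=\pi_*(c\,\theta)\in H^3(E)\quad\text{for }\theta\in H^1(S).$$
When $B$ is a point, we have by [AB]
$$H^1(\mathcal M,\mathbb Q)=0,\qquad H^2(\mathcal M,\mathbb Q)=\mathbb Q\alpha,\qquad \psi:H^1(\Sigma,\mathbb Q)\xrightarrow{\ \cong\ }H^3(\mathcal M,\mathbb Q).\tag{1}$$

**1.4 Bott's argument.** Let $B$ be a manifold. The flat structure is a foliation of $E$ of codimension $2n$. Let $I$ be the ideal of forms which vanish on its leaves, so that $I^{2n+1}=0$.

Pull the foliation back to $S\times_BE$. Over a leaf, $P$ is a family of flat bundles with locally constant holonomy class and finite automorphism groups. The fibrewise flat connections thus extend uniquely to a flat connection $\nabla$ along the leaves.

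**Lemma (1.4).** *Let $A$ be a connection on $P$ extending $\nabla$. If $f$ is homogeneous of degree $j$ and $\beta$ is any form, then $\pi_*(f(F_A)\wedge\beta)\in I^j$.*

*Proof.* Let $z_a$ be local transverse coordinates on $E$. Since $F_A$ vanishes on the leaves, $F_A=\sum dz_a\wedge\beta_a$. So each term of $f(F_A)$ contains $j$ factors $dz_a$, and these come out of the fibre integral. ∎

## 2. Restriction of Reznikov's classes

**2.1 The classes as fibre integrals.** Every invariant form on the Siegel space $Sp(2n,\mathbb R)/U(n)$ is the Chern–Weil form of some characteristic class $p$, for the invariant connection on the tautological bundle $(\mathbb R^{2n},J)$. Integrate this form over a closed symplectic manifold $M^{2n}$ against $\omega^n$. One obtains a closed $Sympl(M)$-invariant form on the contractible space $Z$ of compatible almost complex structures, and hence a continuous class $\delta(p)$ ([Re], 3.2–3.4). We put $\delta_k=\delta(ch_k)$.

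**Lemma (2.1).** *Let $\Pi:E\to B$ be a flat symplectic $M$-bundle over a manifold, with vertical tangent bundle $T^v$. Let $\Omega$ be the closed $2$-form equal to $\omega$ in flat trivializations. Then $\delta(p)$ pulls back to $\Pi_*(p(T^v)\,\Omega^n)$.*

*Proof.* Choose fibrewise compatible almost complex structures $J$, that is, an equivariant map $\tilde B\to Z$. The class $\delta(p)$ is represented on $B$ by the pull-back of the invariant form on $Z$.

Along the leaves, $T^v$ has a flat symplectic connection. Its $J$-linear part is the pull-back of the invariant connection over the Siegel space. Extend this to a unitary connection on $T^v$, with curvature $R$. Since $\Omega^n$ is a transverse volume form, only the leafwise part of $R$ contributes to $p(R)\wedge\Omega^n$. The fibre integral of this form is therefore the pull-back from $Z$. ∎

For $p=c_1$ compare [Sh].

**2.2 The computation.** We prove the theorem of the introduction in a slightly stronger form.

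**Theorem (2.2).** *The map $p\mapsto V^{-1}\rho^*\delta(p)$ is a ring homomorphism, and for $k\ge1$ it sends $ch_k$ to $-(r^2-1)\frac{B_{k+1}}{(k+1)!}\kappa_k$. For odd $k$ this class is non-zero if and only if $k\le g-2$.*

*Proof.* It suffices to check the identities over a manifold $B\to B\hat\Gamma$. Choose fibrewise complex structures on $S$. Then $T^v$ is the bundle of Dolbeault groups $H^1(\Sigma,ad_{\mathbb C}P)$, and $H^0(\Sigma,ad_{\mathbb C}P)=0$. The index theorem for families gives
$$ch(T^v)=-\pi_*\Big(ch(ad_{\mathbb C}P)\,\frac e{1-\exp(-e)}\Big).$$
By Lemma 1.4, the terms of positive degree in $ch(ad_{\mathbb C}P)$ contribute closed forms lying in $I$. The term of degree zero is $r^2-1$. Hence $ch_k(T^v)$ equals $-(r^2-1)\frac{B_{k+1}}{(k+1)!}\Pi^*\kappa_k$ plus the class of a closed form in $I$. As $I\wedge\Omega^n=0$, Lemma 2.1 gives the first assertion.

We have $\kappa_k=0$ for $k>g-2$ by [Lo]. The class $\kappa_{g-2}$ is non-zero, being detected by the pairing with $\lambda_g\lambda_{g-1}$ [Fa]. For positive $a,b$ with $a+b=g-2$, Faber's intersection formula (see [LX] for a proof) reads
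$$\kappa_a\kappa_b=\Big(\frac{(2g-1)!!}{(2a+1)!!\,(2b+1)!!}-1\Big)\kappa_{g-2}.$$
The coefficient is positive, so $\kappa_a\ne0$. ∎

## 3. Fibre integrals at marked points

**3.1 Distinct points.** Let $L$ be half the Laplacian on $\mathfrak g$. For an invariant polynomial $f$ and a point $x\in\Sigma$ put
$$\langle f\rangle=\int_{\mathcal M}f(P|_{x\times\mathcal M})\exp\alpha .$$
We extend this bracket linearly over the cohomology of the base.

**Proposition (3.1).** *Let $B$ be a closed connected manifold, and let $x_1,\dots,x_k$ be disjoint sections of $S$. Put $e_i=x_i^*e$ and $P_i=x_i^*P$. For invariant polynomials $f_1,\dots,f_k$,*
$$\Pi_*\Big(\exp\alpha\,\prod_if_i(P_i)\Big)=\Big\langle\prod_i\exp(-e_iL)f_i\Big\rangle .$$

*Proof.* All the classes come from the orbifold $\mathcal A_{flat}/\mathcal G$, of which $\mathcal M$ is a finite cover. Passing to this orbifold divides both sides by the same number. In this proof we take it as the fibre of $E$.

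*Step 1: allowing small holonomies.* Choose disjoint disc bundles $D_i\subset S$ around the sections. On $D_i\setminus x_i$ choose an angular form $\vartheta_i$ of period $1$ with $d\vartheta_i=-\epsilon_i$, where $\epsilon_i$ is a form on $B$ representing $e_i$.

Consider flat $G$-bundles on the punctured fibres of $S$ whose holonomies around the punctures are close to $1$. On the $i$-th punctured disc, write the holonomy as $\exp(-\eta_i)$, where $\eta_i$ is a small parallel section of the adjoint bundle. The connection $\nabla-\eta_i\vartheta_i$ is flat on this punctured disc and has trivial holonomy. Its parallel sections extend the bundle across the puncture.

Let $E^+\to B$ be the moduli space of those flat bundles whose extension is isomorphic to $Q$. We obtain a bundle $P\to S\times_BE^+$, and a section $\eta=(\eta_i)$ of $\bigoplus ad\,P_i$ over $E^+$ whose zero set is $E$.

Let $\Sigma^\circ$ be the surface with the discs removed. At a flat bundle with finite automorphism group, the map
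$$H^1(\Sigma^\circ,ad)\to H^1(\partial\Sigma^\circ,ad)\tag{2}$$
is onto, since its cokernel embeds in $H^0(\Sigma^\circ,ad)^*=0$. So $\eta$ vanishes transversally along $E$.

Choose a tubular retraction of a neighbourhood of $E$ onto $E$, over $B$, and identify $P$ with the pull-back of its restriction. The retraction and $\eta$ together identify a neighbourhood of $E$ with a neighbourhood of the zero section in $\bigoplus ad\,P_i$.

Let $T\subset G$ be a maximal torus. For small regular $\xi_1,\dots,\xi_k\in\mathfrak t$, let $\Pi_\xi:E_\xi\to B$ be the locus where each $\eta_i$ is conjugate to $\xi_i$. By the above, it is the fibre product over $E$ of the bundles $P_i/T$. Over $E_\xi$ the section $\eta_i$ reduces $P_i$ to the tautological $T$-bundle $R_i$.

*Step 2: a vanishing.* The condition defining $E_\xi$ depends only on the holonomy representation. So $E_\xi$ is a flat bundle over $B$, with fibres of dimension $2n'=2n+k\dim G/T$. As in 1.4, we have an ideal $I$ on $E_\xi$, and a leafwise flat connection $\nabla$ on $P$ away from the sections.

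On $D_i\setminus x_i$, the leafwise connection $\nabla-\xi_i\vartheta_i$ preserves the reduction to $T$. It has trivial holonomy on the punctured discs, and its curvature $\xi_i\epsilon_i$ has no component along them. It is therefore pulled back from a leafwise connection on $R_i$. Extend the latter to a connection $A_i$ on $R_i$, with curvature $F_i$.

Let $\chi$ be a radial function on $D_i$, equal to $0$ near the centre and to $1$ near the boundary. By a partition of unity, there is a connection $A$ on $P\to S\times_BE_\xi$ which equals $A_i+\chi\,\xi_i\vartheta_i$ on $D_i$ and extends $\nabla$ outside the discs. On $D_i$ we have
$$F_A=F_i+\xi_i\,(d\chi\wedge\vartheta_i-\chi\epsilon_i).$$
The integral of $q(F_A)$ along this disc is $(\xi_i,F_i)-q(\xi_i)\epsilon_i$. The integral $\Theta$ of $q(F_A)$ along the complement of the discs is thus a closed form on $E_\xi$, with
$$[\Theta]=\alpha-\sum_i(\xi_i,F_i)+\sum_iq(\xi_i)e_i .$$
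The proof of Lemma 1.4 shows that $\Theta\in I^2$. Hence $\Theta^{n'+1}=0$, and
$$\Pi_{\xi*}\exp\Big(\alpha-\sum_i(\xi_i,F_i)+\sum_iq(\xi_i)e_i\Big)\in H^0(B).\tag{3}$$

*Step 3: expansion in $\xi$.* For $\xi,\phi\in\mathfrak g$ put $J_\xi(\phi)=\int_G\exp(-(Ad_u\xi,\phi))\,du$. By the Harish-Chandra formula ([BGV], Chapter 7), the integral of $\exp(-(\xi_i,F_i))$ along $P_i/T\to E$ is $\varpi(\xi_i)J_{\xi_i}(P_i)$. Here $\varpi$ is a non-zero constant times the product of the positive roots. So (3) gives
$$\Pi_*\Big(\exp\alpha\,\prod_i\exp(q(\xi_i)e_i)\,J_{\xi_i}(P_i)\Big)\in H^0(B).\tag{4}$$
In each cohomological degree this expression is a polynomial in the $\xi_i$, invariant in each of them. Hence (4) holds for all $\xi_i\in\mathfrak g$.

Now $LJ_\xi=q(\xi)J_\xi$, and $f(-\partial_\xi)J_\xi|_{\xi=0}=f$ for invariant $f$. Applying the operators $f_i(-\partial_{\xi_i})$ to (4) at $\xi=0$, we find that
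$$\Pi_*\Big(\exp\alpha\,\prod_i(\exp(e_iL)f_i)(P_i)\Big)$$
has degree zero. Restriction to a point of $B$ shows that it equals $\langle\prod f_i\rangle$. Finally replace $f_i$ by the finite sum $\exp(-e_iL)f_i$. ∎

As a check on the sign, take $k=1$ and $f_1=q$. Then $\Pi_*(c\,\alpha^{n-1})/(n-1)!=-h\langle1\rangle e$, and integration over $\Sigma$ returns $n=h(2g-2)$.

**3.2 Colliding points.** Let $g\ge3$ and $B=B\hat\Gamma$. Let $S^k$ be the $k$-th fibre power of $S$, and let $Conf_k\subset S^k$ be the complement of the diagonals. Write $c_i,e_i$ for the classes $c,e$ at the $i$-th point, and $\Delta_{ij},\Delta_{123}$ for the classes of the diagonals. Put $v=\langle q\rangle$ and
$$w_2=\frac{\Pi_*(c_1c_2\,\alpha^{n-3})}{(n-3)!}\in H^2(S^2),\qquad w_3=\frac{\Pi_*(c_1c_2c_3\,\alpha^{n-4})}{(n-4)!}\in H^4(S^3).$$
In the sums below, $\{i,j\}$ runs over the three pairs in $\{1,2,3\}$, and $l$ is the remaining index.

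**Proposition (3.2).** *There are constants $b,b'$ such that*
$$w_2=-2v\,\Delta_{12}-hv\,(e_1+e_2),$$
$$w_3=6v\,\Delta_{123}+\sum\big(h^2v\,e_ie_j+b\,\Delta_{ij}e_i+b'\Delta_{ij}e_l\big).$$

*Proof.* The space $Conf_2$ has the rational cohomology of the moduli space of curves with two marked points. By Harer's theorem, $\kappa_1,e_1,e_2$ form a basis of $H^2(Conf_2)$ for $g\ge3$ ([ACG], Chapter XIX). In particular $e^2\ne0$ in $H^4(S)$, since $\pi_*e^2=\kappa_1$.

Rational homology is spanned by images of closed manifolds, so Proposition 3.1 holds over $Conf_k$. We have
$$Lq=h,\qquad Lq^2=2(h+1)q,\qquad Lq^3=3(h+2)q^2 .$$
Taking all $f_i=q$ gives
$$w_2|_{Conf_2}=-hv(e_1+e_2),\qquad w_3|_{Conf_3}=h^2v\sum e_ie_j.\tag{5}$$
Taking one point and $f=q^2$ or $q^3$ gives the restrictions to the small diagonal $S$:
$$w_2|_S=-2(h+1)v\,e,\qquad w_3|_S=3(h+1)(h+2)v\,e^2.\tag{6}$$

By (5), $w_2+hv(e_1+e_2)$ is a multiple of $\Delta_{12}$. Since $\Delta_{12}|_S=e$, (6) shows that the coefficient is $-2v$.

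Next consider $w_3-h^2v\sum e_ie_j$, which vanishes on $Conf_3$. In the complement of the small diagonal, the three diagonals are disjoint copies of $Conf_2$. There our class is a sum of Gysin images of elements of $H^2(Conf_2)$, and these are given by Harer's theorem. A class of degree four which vanishes off the small diagonal is a multiple of $\Delta_{123}$. Averaging over permutations, we get
$$w_3=a\,\Delta_{123}+\sum\big(h^2v\,e_ie_j+b\,\Delta_{ij}e_i+b'\Delta_{ij}e_l+b''\Delta_{ij}\kappa_1\big).$$

Since $\pi_*c=\alpha$, the integral of $w_3$ over the third point is $(n-3)w_2$. On $Conf_2$ this says
$$\big(h^2v(2-2g)+b+b'\big)(e_1+e_2)+2b''\kappa_1=-(n-3)hv\,(e_1+e_2).$$
As $n=h(2g-2)$, it follows that $b''=0$ and $b+b'=3hv$. Now restrict to the small diagonal and use (6):
$$a+3h^2v+9hv=3(h+1)(h+2)v .$$
So $a=6v$. ∎

## 4. Extension of the Johnson homomorphism

**4.1 Known facts.** Let $g\ge3$. Put $H=H_1(\Sigma,\mathbb Z)$, $U=\Lambda^3H/H$ and $U_{\mathbb Q}=U\otimes\mathbb Q$. The Johnson homomorphism $\tau$ maps the Torelli group onto $U$. Let $K_g$ be its kernel.

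Call a triple in $H^1(\Sigma,\mathbb Q)$ *isotropic* if its pairwise cup products vanish. The exterior products of isotropic triples span the dual of $U_{\mathbb Q}$. We use two results.

(a) Let $Y$ be the mapping torus of an element $\phi$ of the Torelli group. Up to a universal sign, the value of $\tau(\phi)$ on an isotropic triple is $\int_Y\theta_1\theta_2\theta_3$, where $\theta_i\in H^1(Y)$ are any lifts of the triple [Jo].

(b) Every $\kappa_k$ is inflated from $H^*(Map_g/K_g,\mathbb Q)$. More precisely, under Morita's extension of $\tau$ to $Map_g$, the $Sp$-invariant alternating forms on $U_{\mathbb Q}$ pull back to exactly the tautological ring ([KM]; see also [Mo], sections 3 and 6.4).

**4.2 Mapping tori.**

**Proposition (4.2).** *We have $v\neq0$, and for $\theta_1,\theta_2\in H^1(\Sigma)$,*
$$\int_{\mathcal M}\psi(\theta_1)\psi(\theta_2)\,\alpha^{n-3}=-2v\,(n-3)!\int_\Sigma\theta_1\theta_2 .\tag{7}$$
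*Let $\phi\in\hat\Gamma$ act trivially on $H$, and let $Y$ and $E_\phi$ be its mapping tori on $\Sigma$ and $\mathcal M$. If $\theta_1,\theta_2,\theta_3\in H^1(Y)$ restrict to an isotropic triple, then*
$$\int_{E_\phi}\psi(\theta_1)\psi(\theta_2)\psi(\theta_3)\,\alpha^{n-4}=6v\,(n-4)!\int_Y\theta_1\theta_2\theta_3 .\tag{8}$$

*Proof.* Place $\theta_i$ on the $i$-th factor of a fibre power. The left side of (7) is $(n-3)!\int_{\Sigma^2}w_2\,\theta_1\theta_2$, and only the term with $\Delta_{12}$ contributes. This proves (7). By (1) and the hard Lefschetz theorem, the left side is a non-degenerate form. So $v\ne0$.

Likewise, the left side of (8) is $(n-4)!$ times the integral of $w_3\,\theta_1\theta_2\theta_3$ over the third fibre power of $Y$ over the circle. The terms $e_ie_j$ and $\Delta_{ij}e_i$ produce the factor $\pi_*\theta_l$, which has negative degree and so vanishes. The terms $\Delta_{ij}e_l$ produce the factor $\pi_*(\theta_i\theta_j)$, which vanishes by isotropy. Only $6v\,\Delta_{123}$ remains. ∎

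**4.3 The extension.** Recall that $\mathcal E$ is the group of homotopy classes of self-equivalences of $\mathcal M$ fixing $\alpha$.

**Theorem (4.3).** *For $g\ge3$ there is a homomorphism*
$$\mu:\mathcal E\to U_{\mathbb Q}\rtimes Sp(2g,\mathbb Z)$$
*such that $\mu\rho$ lifts the symplectic representation of $\hat\Gamma$ and equals $\tau$ on its kernel.*

*Proof.* The group $\mathcal E$ acts on $W=H^3(\mathcal M,\mathbb Q)$, which we identify with $H^1(\Sigma,\mathbb Q)$ by $\psi$. By (7) it preserves the intersection form. It also preserves the lattice of integral classes of $\mathcal M$. This lattice is invariant under $\hat\Gamma$, and $Sp(2g,\mathbb Z)$ is transitive on primitive vectors, so the lattice is a scalar multiple of $H^1(\Sigma,\mathbb Z)$. We obtain $\sigma:\mathcal E\to Sp(2g,\mathbb Z)$ extending the symplectic representation.

Let $B$ be the $2$-skeleton of the classifying space of the monoid of self-equivalences fixing $\alpha$. Then $\pi_1B=\mathcal E$. Let $\Pi:E\to B$ be the universal fibration. It is oriented by $\alpha^n$, and its Serre spectral sequence defines $\Pi_*$. Since $H^1(\mathcal M)=0$ and $\dim B=2$, the class $\alpha$ extends to $E$.

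We claim that the identity of $W$ extends to a class $\Psi\in H^3(E,W^*)$ with local coefficients. The only obstruction is $d_2(\mathrm{id})=y\otimes\alpha$, with $y\in H^2(B,W^*)$. Since $y\otimes\alpha$ is a boundary and $\dim B=2$, we have $\Pi^*y\cdot\alpha=0$. Multiplying by $\alpha^{n-1}$ and applying $\Pi_*$ gives $y=0$, as claimed.

Now form
$$\Pi_*(\Psi^3\,\alpha^{n-4})\in H^1(B,\Lambda^3W^*)=H^1(\mathcal E,\Lambda^3H\otimes\mathbb Q).$$
Let $m:\mathcal E\to U_{\mathbb Q}$ be a crossed homomorphism representing the image of this class. On $\ker\sigma$, the value of $m$ is found by pulling the class back to the corresponding loop in $B$.

Suppose $\phi\in\hat\Gamma$ acts trivially on $H$. Over the loop $\rho(\phi)$, the fibration is equivalent to $E_\phi$. By (1), the extension of $\alpha$ to $E_\phi$ is unique. An extension of a class in $W$ is unique up to multiples of $\alpha\,dt=\psi(dt)$, where $dt$ generates the first cohomology of the circle. Every such extension is thus of the form $\psi(\theta)$ with $\theta\in H^1(Y)$.

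By (8) and 4.1(a), $m(\rho(\phi))$ is a non-zero multiple of $\tau(\phi)$, with a factor independent of $\phi$. Divide $m$ by this factor and put $\mu=(m,\sigma)$. ∎

**4.4 Cohomology.**

**Theorem (4.4).** *The image of $\rho^*:H^*(\mathcal E,\mathbb Q)\to H^*(Map_g,\mathbb Q)$ contains every class inflated from $Map_g/K_g$, and hence the tautological ring. The map $H^i_{cont}(Sympl(\mathcal M),\mathbb R)\to H^i(Map_g,\mathbb R)$ is onto for $i\le(2g-2)/3$, and is non-zero for every even $i\le2g-4$.*

*Proof.* For $g=2$ there is no rational cohomology in positive degree, so let $g\ge3$. By Theorem 4.3, $\mu\rho$ factors through a homomorphism
$$j:Map_g/K_g\to U_{\mathbb Q}\rtimes Sp(2g,\mathbb Z).$$
It is the inclusion $U\subset U_{\mathbb Q}$ on the normal subgroups and the identity on the quotients. By the Hochschild–Serre spectral sequence, $j^*$ is an isomorphism in rational cohomology. So every class inflated from $Map_g/K_g$ has the form $\rho^*\mu^*u$. By 4.1(b), this includes the tautological ring.

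The homomorphism $Sympl(\mathcal M)\to\mathcal E$ is locally constant, so classes of $\mathcal E$ give continuous classes of $Sympl(\mathcal M)$. In degrees $i\le(2g-2)/3$, the cohomology of $Map_g$ is the polynomial ring on the $\kappa_k$, by homological stability [Wa] and the Madsen–Weiss theorem [MW]. Finally, $\kappa_k\ne0$ for $k\le g-2$, as recalled in 2.2. ∎

**4.5 The condition on $\alpha$ is needed.** An orientation-reversing diffeomorphism of $\Sigma$, combined with complex conjugation on $PU(r)$, induces a diffeomorphism of $\mathcal M$. It normalizes the action of $\hat\Gamma$, and the induced automorphism changes the sign of $\kappa_1$. Inner automorphisms act trivially on cohomology. So for $g\ge3$, the class $\kappa_1$ does not extend to the full diffeomorphism group of $\mathcal M$.

## 5. Other groups and singular moduli spaces

**5.1 The statement.** Now let $G$, $Q$ and $C$ in 1.1 be arbitrary, and let $g\ge6$.

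**Theorem (5.1).** *Theorem 4.3 and the first assertion of Theorem 4.4 hold for $\mathcal M=\mathcal A_{flat}(Q)/\mathcal G_C$, with $\mathcal E$ the group of isotopy classes of homeomorphisms acting trivially on $H^2(\mathcal M,\mathbb Q)$.*

All the integrals used above contain a high power of $\alpha$. We will see that such a power can be supported away from the singularities. Cohomology in this section is sheaf cohomology.

**5.2 The smooth locus.** Let $\mathcal M^\circ\subset\mathcal M$ be the locus where $\mathcal G_C$ acts freely. A complex structure on $\Sigma$ makes $\mathcal M$ an irreducible projective variety, with $\mathcal M^\circ$ a smooth open subset [Ra]. We have
$$\dim_{\mathbb R}(\mathcal M\setminus\mathcal M^\circ)\le 2n-(4g-6)\le2n-18.\tag{9}$$
Indeed, consider the flat connections with a given non-trivial stabilizer. Let $\mathfrak s$ be its Lie algebra and $\mathfrak k$ the Lie algebra of its centralizer. The stratum has dimension
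$$\dim H^1(\Sigma,\mathfrak k)=(2g-2)\dim\mathfrak k+2\dim(\mathfrak k\cap\mathfrak s).$$
The subalgebra $\mathfrak k\cap\mathfrak s$ is central in $\mathfrak k$, and the roots of $\mathfrak g$ span its dual. So $\dim\mathfrak g/\mathfrak k\ge2\dim(\mathfrak k\cap\mathfrak s)$. Also $\dim\mathfrak g/\mathfrak k\ge2$. The codimension is therefore at least $(2g-3)\dim\mathfrak g/\mathfrak k\ge4g-6$.

**Lemma (5.2).** *The statements (1) hold for $\mathcal M^\circ$. In every family the class $\alpha$ is defined on the whole of $E$. Moreover $H^1(\mathcal M,\mathbb Q)=0$ and $H^2(\mathcal M,\mathbb Q)=\mathbb Q\alpha$.*

*Proof.* View connections on $Q$ as holomorphic structures. A non-stable bundle has a reduction to a maximal parabolic subgroup with $\deg(\mathfrak g_{\mathbb C}/\mathfrak p)\le0$. By Riemann–Roch, such bundles have complex codimension at least $g-1$. The stable bundles with non-trivial automorphisms have larger codimension, by the count above. The Yang–Mills flow retracts the semistable connections equivariantly onto the flat ones [Rå].

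It follows that in degrees at most three, both $H^*(\mathcal M^\circ)$ and $H^*_{\mathcal G_C}(\mathcal A_{flat})$ agree with $H^*(B\mathcal G_C)$. Rationally the latter is freely generated by the Künneth components of the generating characteristic classes of the universal bundle [AB]. Since $G$ is simple, this gives (1).

In a family, consider the map from the moduli stack to the coarse space $E$. Its higher direct images have stalks $H^i(BK,\mathbb Q)$, where $K$ is a stabilizer, and these vanish for $i=1$. So the stack and $E$ have the same $H^1$, and $H^2(E)$ consists of the classes on the stack which vanish on every $BK$.

Over $\Sigma\times BK$, the bundle $P$ is induced from the product of a flat bundle on $\Sigma$ and the universal $K$-bundle. Hence $c$ is pulled back from $BK$, and $\alpha=\pi_*c$ vanishes there. This proves the remaining assertions. ∎

In particular, a non-zero multiple of $\alpha$ is ample on $\mathcal M$.

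**5.3 The fibre integrals.** Replace $B\hat\Gamma$ by its $5$-skeleton. This does not change the cohomology of $S^k$ or $Conf_k$ in degrees at most four. Let $E^\circ\subset E$ be the subbundle with fibre $\mathcal M^\circ$. By (9), $\dim(E\setminus E^\circ)\le2n-13$, so $\alpha^{n-6}$ lifts to a class
$$\gamma\in H^{2n-12}(E,E\setminus E^\circ).$$
Fix $\gamma$, and use its pull-back in every induced family. For $a\ge n-6$ and $y\in H^*(E^\circ)$, define $\Pi_*(y\,\alpha^a)$ to be the fibre integral of $y\,\alpha^{a-n+6}\gamma$, which has fibrewise compact support in $E^\circ$.

**Lemma (5.3).** *With this convention, Proposition 3.1 holds whenever $\sum\deg f_i\le6$. The terms with $a<n-6$ have negative degree and are omitted.*

*Proof.* Divide by the full gauge group and construct $E^+$, $P$ and $\eta$ as before. Now $E^+$ is the quotient stack by $G$ of the total space of $P_1$, and we use equivariant cohomology.

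Suppose a point of $E_\xi$ has an infinite automorphism group. Its holonomy then lies in the centralizer of a fundamental coweight $y$, up to conjugacy. Apply a character of this centralizer to the relation in the fundamental group of the punctured surface. For small $\xi$ we get $\sum_i(y,u_i\xi_i)=0$, for some elements $u_i$ of the Weyl group.

Choose small regular $\xi$ off these finitely many hyperplanes. By the surjectivity of (2), the spaces $E_{t\xi}$, $0<t\le1$, form a proper family of oriented orbifolds over $B\times(0,1]$. Step 2 applies to each of them, so (3) holds for $t\xi$.

The fibre integrals of monomials in $\alpha$ and the components of the $F_i$ do not depend on $t$. Hence the left side of (3) is a polynomial in $t$, and each of its coefficients lies in $H^0(B)$. Put $N=\frac k2\dim G/T$. The coefficient of $t^{N+s}$ involves at most $N+s$ factors $F_i$, and the fibres have dimension $2(n+N)$. So for $s\le6$, only powers $\alpha^a$ with $a\ge n-6$ contribute.

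By continuity of equivariant cohomology, $\gamma$ extends to a lift of $\alpha^{n-6}$ on a neighbourhood of $E$ in $E^+$, relative to a neighbourhood of $E\setminus E^\circ$. For small $t$, the space $E_{t\xi}$ lies in the first neighbourhood. Its part outside the second lies in a tubular neighbourhood of a compact subset of $E^\circ$. There Step 1 identifies $E_{t\xi}$ with the fibre product of the $P_i/T$.

The coefficients with $s\le6$ are therefore computed as in Step 3. This proves (4) up to total order six in $\xi$, first for generic $\xi$ and then identically. That is all Step 3 uses when $\sum\deg f_i\le6$. ∎

The proof of Proposition 3.2 uses only polynomials of total degree at most six. It remains valid, and so do (7) and (8).

By (9), the intersection cohomology of $\mathcal M$ satisfies $IH^3(\mathcal M)=H^3(\mathcal M^\circ)$ and $IH^{2n-3}(\mathcal M)=H^{2n-3}_c(\mathcal M^\circ)$. The hard Lefschetz theorem [BBD] says that $\alpha^{n-3}$ maps the first group isomorphically to the second. So the form (7) is non-degenerate, and again $v\ne0$.

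**5.4 Proof of Theorem 5.1.** Let $\mathcal M'\supset\mathcal M^\circ$ be the set of points near which $\mathcal M$ is a topological manifold. It is preserved by all homeomorphisms. By (9) and duality, it has the same cohomology as $\mathcal M^\circ$ in degrees at most three.

Let $B$ be the $2$-skeleton of the classifying space of the group of homeomorphisms fixing $\alpha$. Let $E\supset E'$ be the universal bundles with fibres $\mathcal M\supset\mathcal M'$. The class $\alpha$ extends to $E$, since $H^1(\mathcal M,\mathbb Q)=0$.

As $\dim(E\setminus E')\le2n-16$, each $\alpha^a$ with $a\ge n-4$ lifts uniquely to $H^*(E,E\setminus E')$. The same uniqueness holds over a point and over a circle, where the lift therefore agrees with the one used in 5.3.

The proof of Theorem 4.3 now applies to $E'$, with $W=H^3(\mathcal M',\mathbb Q)$ and with these lifts in all fibre integrals. The first assertion of Theorem 4.4 follows from it as before. ∎
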